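\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assum}{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Convergence of lattice Boltzmann methods\\ at finite Mach number}
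\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard lattice Boltzmann methods in two and three dimensions are shown to converge to smooth periodic solutions of the isothermal Euler equations at fixed Mach number, with the viscous correction predicted by the Chapman--Enskog expansion. The hypothesis is a strict von Neumann condition. It is verified for all Mach numbers below a positive threshold, and the BGK method is shown to diverge where the von Neumann condition fails. For the D2Q9 BGK method, the threshold has the exact order $\sqrt{2-\omega}$ as the relaxation rate $\omega$ tends to $2$. The convergence proof uses a solution-dependent discrete energy and a semiclassical G\aa rding inequality.
\end{abstract}

\section{Introduction}

This paper is concerned with the convergence of \emph{lattice Boltzmann methods}. Since the work of Qian, d'Humi\`eres \& Lallemand \cite{QHL}, these methods have become a main tool of computational fluid dynamics, see \cite{CD,Krueger}. Their use rests on the Chapman--Enskog expansion. If mesh size and time step both equal $h$, this formal calculation \cite{CD,Dubois} predicts that they approximate the isothermal Euler equations
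\begin{equation}\label{euler}
\partial_t m+\sum_{k=1}^d\partial_kF_k(m)=0,\qquad m=(\rho,\rho u),\qquad F_k(m)=\bigl(\rho u_k,\ \rho u_ku+\tfrac13\rho e_k\bigr),
\end{equation}
with a viscous correction of size $h$. In this \emph{acoustic scaling}, the Mach number $\sqrt3|u|$ stays fixed and the Reynolds number grows like $1/h$. To our knowledge, it has remained open whether the standard methods converge in this scaling, even for smooth periodic flows of arbitrarily small Mach number.

The closest result is due to Junk \& Yang \cite{JYang}. Building on the expansions of \cite{JKL} and on weighted $L^2$ estimates at the state of rest \cite{BYK,JYong}, they prove convergence to the incompressible Navier--Stokes equations in the \emph{diffusive} scaling. There the Mach number is $O(h)$, so that the method is a small perturbation of its linearization at rest. In the acoustic scaling, convergence is known for linear problems \cite{BGM} and, under monotonicity conditions, for scalar conservation laws \cite{Aregba,CDG}. For flows at finite Mach number, one relies on numerical computations of the von Neumann spectrum of uniform states \cite{SC,LL,WSB}.

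\medskip

The obstacle is the lack of an energy. A lattice Boltzmann method is an explicit splitting method \cite{Dellar}, which alternates exact linear transport with a pointwise nonlinear collision. Transport preserves norms with one constant weight per velocity. Away from rest, the linearized collision is in general expansive in every such norm (Remark \ref{rem-noweight}), and the usual polynomial equilibria admit no $H$-theorem \cite{YL}. A direct estimate therefore loses a constant factor in each of the $O(1/h)$ steps.

We prove convergence, together with the Chapman--Enskog correction, for every smooth solution whose values satisfy a strict von Neumann condition (Theorem \ref{thm-main}). We verify this condition for the standard methods up to a positive Mach number, and we determine the order of this Mach number for the D2Q9 BGK method at small viscosity (Theorem \ref{thm-mach}). Conversely, the BGK method diverges for some smooth solution near any state that violates the von Neumann condition (Theorem \ref{thm-div}).

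The strategy comes from the analysis of trigonometric integrators for quasilinear wave equations by Gauckler, Lu, Marzuola, Rousset \& Schratz \cite{GLMRS}. They overcome the same loss of a constant factor per step by measuring the error in a solution-dependent energy. This energy changes little in one step, and it is controlled through a semiclassical G\aa rding inequality that needs only one derivative of the symbol in the frequency. That last feature matters here, because our energy has a conical singularity at frequency zero. Unlike theirs, our energy is not explicit and has to be built from the spectrum. We also use classical ideas: symmetrizers for difference schemes (Kreiss \cite{Kreiss}, Lax \& Nirenberg \cite{LN}), the treatment of low frequencies in viscous systems (Majda \& Pego \cite{MP}, Shizuta \& Kawashima \cite{SK}), and Strang's comparison with a high-order approximate solution \cite{Strang}.

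We do not treat boundaries, shocks, or marginal states, which satisfy the von Neumann condition but not its strict form. The constants in our bounds on the Mach number are not made explicit.

\medskip

Section \ref{sec-method} describes the methods and Section \ref{sec-results} states the three theorems. They are proved in Sections \ref{sec-error}--\ref{sec-div}. The appendix contains the semiclassical calculus on a grid.

\medskip

\noindent\textbf{Notation.} Let $d\in\{2,3\}$, $\T^d=\R^d/\Z^d$, $1/h\in\mathbb N$ and $t_n=nh$. For functions on the grid $h\Z^d/\Z^d$ we use the maximum norm $\|\cdot\|_\infty$ and the norm $\|g\|^2=h^d\sum_x|g(x)|^2$ with scalar product $\langle\cdot,\cdot\rangle$. Thus $\|g\|_\infty\le h^{-d/2}\|g\|$. Frequencies $\theta$ lie in $\R^d/(2\pi\Z^d)$. Generic large and small positive constants are denoted by $C$ and $\kappa$. They never depend on $h$.

\section{Lattice Boltzmann discretization}\label{sec-method}

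\subsection{The methods}

The velocity set $\Vc$ is $\{-1,0,1\}^2$ (D2Q9), $\{-1,0,1\}^3$ (D3Q27), or the latter without its eight corners (D3Q19). Listed by increasing $|c|$, the usual weights $w_c$, $c\in\Vc$, are $(\frac49,\frac19,\frac1{36})$, $(\frac8{27},\frac2{27},\frac1{54},\frac1{216})$ and $(\frac13,\frac1{18},\frac1{36})$, respectively. Their moments up to order five are those of the centred Gaussian with covariance $\frac13I$. A polynomial of degree two that vanishes on $\Vc$ is zero.

For $f\in\R^\Vc$ let $Mf=\sum_cf_c\,(1,c)$, and let $V_k=\diag(c_k)$. Given a collision map $\Cc$, the method reads
\begin{equation}\label{method}
f^{n+1}=\Sc\,\Cc(f^n),\qquad (\Sc f)_c(x)=f_c(x-hc),
\end{equation}
and $Mf^n$ approximates $m(t_n)$.

\begin{assum}\label{assum-coll}
There is a smooth equilibrium map $E$, defined on an open set of states with $\rho>0$, such that $ME(m)=m$ and $MV_kE(m)=F_k(m)$. The map $\Cc$ is smooth near the equilibria, with $M\Cc(f)=Mf$ and $\Cc(E(m))=E(m)$.
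\end{assum}

We call the method \emph{standard} if
\begin{equation}\label{standard}
\Cc(f)=f-\Lambda\bigl(f-E(Mf)\bigr),\qquad E_c(m)=\rho w_c\bigl(1+3c\cdot u+\tfrac92(c\cdot u)^2-\tfrac32|u|^2\bigr),
\end{equation}
where $\Lambda\colon\ker M\to\ker M$ has its eigenvalues in $(0,2)$ and is self-adjoint for the norm $|g|_w^2=\sum_c|g_c|^2/w_c$. The \emph{BGK method} is the case $\Lambda=\omega I$, $0<\omega<2$. Two-relaxation-time methods and multiple-relaxation-time methods with a weighted-orthogonal basis are standard as well. All standard methods satisfy Assumption \ref{assum-coll}.

\subsection{On the linearized method}

At a state $m$ we set $E'=E'(m)$, $\Pi=E'M$ and $J=\Cc'(E(m))$. By Assumption \ref{assum-coll}, $ME'=I$, $MJ=M$ and $JE'=E'$. Hence $\Pi$ is a projection with kernel $\ker M$, and $J\Pi=\Pi J=\Pi$. The amplification matrix is
\[
G(m,\theta)=S(\theta)J(m),\qquad S(\theta)=\e^{-\iu V(\theta)},\qquad V(\theta)=\sum_k\theta_kV_k .
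\]
Conservation laws force eigenvalues of modulus one at the points of
\[
Z=\{0,\pi e_1,\dots,\pi e_d\}.
\]
At $\theta=0$, the rows of $M$ are left eigenvectors for the eigenvalue $1$. At $\theta=\pi e_k$, the row $(c_k)_{c\in\Vc}$ is a left eigenvector for the eigenvalue $-1$. These are the staggered invariants of \cite{Zanetti}.

The symbol of \eqref{euler} is $A(\theta)=\sum_k\theta_kF_k'(m)=MV(\theta)E'$. In the coordinates $Y(\dot\rho,\dot\jmath)=(\dot\rho,\sqrt3(\dot\jmath-u\dot\rho))$ it is symmetric:
\begin{equation}\label{Atilde}
\tilde A(\theta)=YA(\theta)Y^{-1}=(u\cdot\theta)I+\frac1{\sqrt3}\begin{pmatrix}0&\theta^T\\ \theta&0\end{pmatrix}.
\end{equation}
If $I-J$ is invertible on $\ker M$, we put $N=(I-J)^{-1}(I-\Pi)$ and define the Chapman--Enskog viscosity matrices
\[
B_{kl}=MV_k\bigl(N-\tfrac12(I-\Pi)\bigr)V_lE',\qquad B(\theta)=\sum_{k,l}\theta_k\theta_lB_{kl},\qquad \tilde B=YBY^{-1}.
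\]
For the BGK method, the moments of $w$ give the known viscous stress, including its cubic defect \cite{Krueger}:
\begin{equation}\label{visc}
\sum_lB_{kl}\partial_lm=\Bigl(\frac1\omega-\frac12\Bigr)\Bigl(0,\ \frac\rho3(\partial_ku+\nabla u_k)-\operatorname{div}(\rho u_k\,u\otimes u)\Bigr).
\end{equation}

\begin{definition}
A state $m$ is \emph{unstable} if some $G(m,\theta)$ has an eigenvalue of modulus greater than one. It is \emph{strictly stable} if the following holds.
\begin{itemize}
\item[(S1)] For some $\kappa>0$ and all $\theta$, the spectral radius of $G(m,\theta)$ is at most $1-\kappa\dist(\theta,Z)^2$.
\item[(S2)] Counted with algebraic multiplicity, $G(m,0)$ has exactly $d+1$ eigenvalues on the unit circle, and each $G(m,\pi e_k)$ has exactly one.
\item[(S3)] $v\cdot\tilde B(\theta)v>0$ for all $\theta\in\R^d\setminus\{0\}$ and all real eigenvectors $v$ of $\tilde A(\theta)$.
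\end{itemize}
\end{definition}

By (S2), the spectral radius of $J$ on $\ker M$ is less than one, so that $B$ is defined. For $d=2$, and for the BGK method in both dimensions, (S3) follows from (S1) and (S2), see Remark \ref{rem-S3}. For standard methods, all these conditions depend on $u$ only.

\begin{remark}[No weighted norm]\label{rem-noweight}
Consider the D2Q9 BGK method at $u=(u_1,0)$ with $0<|u_1|<\frac13$. Suppose that $J$ is non-expansive for a norm $\sum_c|g_c|^2/W_c$. Then $\Pi=\lim J^n$ is an orthogonal projection, and its range consists of the vectors $W_c\varphi(c)$ with $\varphi$ affine. The range contains $w_cc_2(1+3c_1u_1)$ and $E(m)$. The first vector shows that $W_c$ is proportional to $w_c(1+3c_1u_1)$ on the line $c_2=1$. So $E_c/(\rho w_c(1+3c_1u_1))$ must be affine on this line. But its second difference is $3u_1^2+6u_1^2/(1-9u_1^2)>0$.
\end{remark}

\section{Statement of global error bounds}\label{sec-results}

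\begin{assum}\label{assum-exact}
The function $m\in C^\infty([0,T]\times\T^d)$ solves \eqref{euler}, and all its values are strictly stable.
\end{assum}

We denote by $m_1$ the solution of the linear symmetrizable hyperbolic problem
\begin{equation}\label{m1}
\partial_tm_1+\sum_k\partial_k\bigl(F_k'(m)m_1\bigr)=\sum_{k,l}\partial_k\bigl(B_{kl}(m)\partial_lm\bigr),\qquad m_1(0)=0.
\end{equation}

\begin{theorem}[Error bounds]\label{thm-main}
Under Assumptions \ref{assum-coll} and \ref{assum-exact}, there are $h_0,C>0$ and $0<\gamma<1$ with the following property. If $h\le h_0$ and $\|f^0-E(m(0))\|_\infty\le h^4$, then the numerical solution \eqref{method} exists for $t_n\le T$ and satisfies
\begin{align*}
\|f^n-E(m(t_n))\|_\infty&\le Ch,\\
\|Mf^n-m(t_n)-hm_1(t_n)\|_\infty&\le Ch^2,\\
\Bigl\|f^n-E(Mf^n)+hN\sum_lV_l\partial_lE(m(t_n))\Bigr\|_\infty&\le Ch^2+Ch\gamma^n,
\end{align*}
where $N$ is evaluated at $m(t_n)$.
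\end{theorem}

The function $m+hm_1$ satisfies, up to a residual $O(h^2)$, the Navier--Stokes-type system obtained by adding $h\sum\partial_k(B_{kl}\partial_lm)$ to the right-hand side of \eqref{euler}. In this sense the second bound justifies the Chapman--Enskog expansion. The third bound justifies the practice of reading off velocity gradients from the non-equilibrium part of $f^n$. The usual initialization at equilibrium is covered.

\begin{theorem}[Admissible Mach numbers]\label{thm-mach}
\textup{(a)} For every standard method there is $u_*>0$ such that all states with $|u|<u_*$ are strictly stable. Hence Theorem \ref{thm-main} applies to every smooth solution of \eqref{euler} with $\rho>0$ and $|u|<u_*$.

\textup{(b)} For the D2Q9 BGK method there are absolute constants $\kappa,C>0$ and $\omega_0<2$ such that the following holds. If $1\le\omega<2$, all states with $|u|\le\kappa\sqrt{2-\omega}$ are strictly stable. If $\omega_0\le\omega<2$, there is an unstable state with $|u|\le C\sqrt{2-\omega}$.
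\end{theorem}

Part (a) puts no restriction on the size of density variations or of gradients. By \eqref{visc}, part (b) says that the admissible Mach number scales like the square root of the lattice viscosity. The last theorem shows that, for the BGK method, the hypothesis of Theorem \ref{thm-main} is optimal up to marginal states.

\begin{theorem}[Divergence]\label{thm-div}
Let $m_*$ be an unstable state of the BGK method, and let $T>0$. There are $\delta_1>0$ and smooth solutions $m$ of \eqref{euler} on $[0,T]\times\T^d$, arbitrarily close to $m_*$ in any $C^k$-norm, with the following property. Along a sequence $h\to0$, the numerical solution with $f^0=E(m(0))$ either ceases to exist before time $T$ or satisfies $\max_{t_n\le T}\|Mf^n-m(t_n)\|_\infty\ge\delta_1$.
\end{theorem}

\section{Proof of the error bounds}\label{sec-error}

\subsection{Outline of the proof of Theorem \ref{thm-main}}

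We first find a positive definite matrix $H(m,\theta)$ such that $H-G^*HG$ is a square. Its quantization along the exact solution is an energy that grows at most by a factor $1+Ch$ in one linearized step. We then construct an approximate solution of \eqref{method} with defect $O(h^5)$. The distance to it is so small that the nonlinear terms can be absorbed.

We call a matrix function of $(m,\theta)$ \emph{admissible} if it is smooth in $m$ and each of its $m$-derivatives is bounded and Lipschitz continuous in $\theta$, uniformly in $m$. Products of admissible functions are admissible, and so are square roots of uniformly positive definite ones.

\subsection{The symbol of the energy}

\begin{lemma}[Hydrodynamic modes]\label{lem-block}
Let \textup{(S2)} hold at $m_0$. For $(m,\theta)$ near $(m_0,0)$, the restriction of $G$ to the spectral subspace of the eigenvalues near $1$ is given, in the coordinates $YM$, by a smooth matrix
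\[
G_1(m,\theta)=I-\iu\tilde A(\theta)-\tfrac12\tilde A(\theta)^2-\tilde B(\theta)+O(|\theta|^3).
\]
\end{lemma}

\begin{proof}
At $\theta=0$ the subspace is the range of $E'$. It therefore has a smooth basis $R(m,\theta)$ with $MR=I$. We have $R=E'+R_1+O(|\theta|^2)$, where $R_1$ is linear in $\theta$ and $MR_1=0$. Moreover $GR=R\hat G$ with $\hat G=MSJR$. Write $V=V(\theta)$. The terms of first order in $GR=R\hat G$ give $(I-J)R_1=-\iu(I-\Pi)VE'$, so that $JR_1=-\iu(N-(I-\Pi))VE'$. Since $MJR=I$, we obtain
\[
\hat G=I-\iu A-\tfrac12MV^2E'-\iu MVJR_1+O(|\theta|^3).
\]
Inserting $MV^2E'=A^2+MV(I-\Pi)VE'$ and conjugating with $Y$ yields the claim.
\end{proof}

For a unit vector $\vartheta$, the eigenvalues of $\tilde A(\vartheta)$ are $\alpha_j=u\cdot\vartheta+j/\sqrt3$, $j=0,\pm1$. The corresponding orthogonal projections $P_j(\vartheta)$ are real and smooth.

\begin{remark}\label{rem-S3}
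Suppose that $P_j\tilde B(\vartheta)P_j=\beta_jP_j$ with scalars $\beta_j$. First-order perturbation theory for $(G_1(m,\varrho\vartheta)-I)/\varrho$ gives eigenvalues of $G_1$ with $|\lambda|^2=1-2\beta_j\varrho^2+o(\varrho^2)$. Thus (S1) and (S2) imply (S3). The supposition holds whenever $P_j$ has rank one, hence always for $d=2$. For the BGK method it also holds for $d=3$, because \eqref{visc} shows that $\tilde B(\vartheta)$ acts on the range of $P_0$ as $(\frac1\omega-\frac12)(\frac13-(u\cdot\vartheta)^2)$.
\end{remark}

\begin{proposition}[Symmetrizer]\label{prop-symm}
Let $\mathcal K$ be a compact set of strictly stable states. For $m$ in a neighbourhood of $\mathcal K$ and all $\theta$, there are admissible matrices $H=H^*\ge\kappa I$ and $Q$, the latter rectangular, such that
\begin{equation}\label{symm}
H-G^*HG=Q^*Q\ge\kappa\dist(\theta,Z)^2I.
\end{equation}
Moreover, the set of strictly stable states is open.
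\end{proposition}

\begin{proof}
It suffices to construct $H$ and $Q$ near each point $(m_0,\theta_0)$ with $m_0\in\mathcal K$. Indeed, with a finite smooth partition of unity $\sum\chi_l^2=1$, we then take $H=\sum\chi_l^2H_l$ and stack the matrices $\chi_lQ_l$ to form $Q$.

(a) Let $\theta_0\notin Z$. Then $G_0=G(m_0,\theta_0)$ has spectral radius less than one. The constant matrix $H=\sum_{n\ge0}(G_0^*)^nG_0^n$ satisfies $H-G_0^*HG_0=I$, and we take $Q=(H-G^*HG)^{1/2}$.

(b) Let $\theta_0\in Z$. By (S2), a smooth change of basis brings $G$ locally to the form $\diag(G_1,G_2)$, where $G_2$ has spectral radius less than one and is treated as in (a). Write $\theta=\theta_0+\varrho\vartheta$ with $|\vartheta|=1$. We will find a Hermitian matrix $K(m,\vartheta)$ such that $H_1=I+\varrho K$ satisfies
\begin{equation}\label{Gamma}
H_1-G_1^*H_1G_1=\varrho^2\,\Gamma(m,\varrho,\vartheta),\qquad\Gamma(m_0,0,\vartheta)>0,
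\end{equation}
where $K$ and $\Gamma$ are smooth, up to and including $\varrho=0$. Then $H_1$ and $Q_1=\varrho\,\Gamma^{1/2}$ are admissible near $(m_0,\theta_0)$, since $\varrho$ times a smooth function of $(m,\varrho,\vartheta)$ has a bounded $\theta$-gradient.

For $\theta_0=\pi e_k$, the block $G_1$ is a scalar, and it equals $-1$ at $\theta_0$ for every $m$. As $G(m,\theta_0-\eta)=\overline{G(m,\theta_0+\eta)}$, the function $1-|G_1|^2$ is even in $\eta=\theta-\theta_0$. So it vanishes to second order at $\eta=0$ for every $m$. By (S1), we get \eqref{Gamma} with $K=0$.

For $\theta_0=0$, we use the form of $G_1$ from Lemma \ref{lem-block}. With $B^s=\tilde B(\vartheta)+\tilde B(\vartheta)^T$, we have for every Hermitian $K$
\[
H_1-G_1^*H_1G_1=\varrho^2\bigl(B^s-\iu[\tilde A(\vartheta),K]\bigr)+O(\varrho^3).
\]
The Hermitian matrix $K=-\iu\sum_{j\ne l}(\alpha_j-\alpha_l)^{-1}P_jB^sP_l$ reduces the bracket to $\sum_jP_jB^sP_j$. This is positive definite at $m_0$ by (S3), which proves \eqref{Gamma}.

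Finally, testing \eqref{symm} with an eigenvector of $G$ gives (S1) near $\mathcal K$. Conditions (S2) and (S3) persist by continuity.
\end{proof}

\subsection{Stability of the numerical method}

We apply Proposition \ref{prop-symm} to the range of the exact solution. Let $H_t(x,\theta)=H(m(t,x),\theta)$, and define $G_t$, $Q_t$ and $J_t$ in the same way. With the quantization of Appendix \ref{appendix}, the energy is
\[
\Ec_t(g)=\re\langle\Op(H_t)g,g\rangle .
\]

\begin{proposition}[Stability]\label{prop-stab}
For sufficiently small $h$ and all grid functions $g$,
\begin{gather*}
\kappa\|g\|^2\le\Ec_t(g)\le C\|g\|^2\qquad(0\le t\le T),\\
\Ec_{t+h}(\Sc J_tg)\le(1+Ch)\,\Ec_t(g)\qquad(0\le t\le T-h).
\end{gather*}
\end{proposition}

\begin{proof}
An admissible function composed with $m(t,x)$ has a bounded symbol norm \eqref{symnorm}, and so does its time derivative. Proposition \ref{prop-calc} thus gives the upper bound. If $H\ge2\kappa I$, then \eqref{garding} applied to $q=(H_t-\kappa I)^{1/2}$ gives $\Ec_t(g)\ge(\kappa-Ch)\|g\|^2$, and hence the lower bound.

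In operator norm, $\Op(H_{t+h})=\Op(H_t)+O(h)$ and $\Sc J_t=\Op(S)\Op(J_t)=\Op(G_t)+O(h)$. Using Proposition \ref{prop-calc} and \eqref{symm}, we obtain
\begin{align*}
\Ec_{t+h}(\Sc J_tg)&\le\re\langle\Op(G_t^*H_tG_t)g,g\rangle+Ch\|g\|^2\\
&=\Ec_t(g)-\re\langle\Op(Q_t^*Q_t)g,g\rangle+Ch\|g\|^2.
\end{align*}
By \eqref{garding}, the right-hand side is at most $\Ec_t(g)+Ch\|g\|^2$.
\end{proof}

\subsection{Local error bound}

Let $\gamma_0<1$ bound the spectral radius of $J(m(0,x))$ on $\ker M$ for all $x$. We say that a sequence of smooth functions $b(n,\cdot)$ \emph{decays} if each of its $x$-derivatives is $O(\gamma^n)$ for every $\gamma>\gamma_0$.

\begin{lemma}[Approximate solution]\label{lem-approx}
There are smooth functions $a_k(t,x)$ and decaying sequences $b_k(n,x)$, independent of $h$, such that
\[
\tilde f^n=a^h(t_n)+b^h(n),\qquad a^h=\sum_{k=0}^4h^ka_k,\qquad b^h=\sum_{k=1}^4h^kb_k,
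\]
satisfies $\tilde f^0=E(m(0))$ and $\|\tilde f^{n+1}-\Sc\,\Cc(\tilde f^n)\|_\infty\le Ch^5$ for $t_{n+1}\le T$. Moreover,
\[
a_0=E(m),\qquad a_1=E'm_1-N\sum_lV_l\partial_lE(m),\qquad Mb_1=0.
\]
\end{lemma}

\begin{proof}
After applying $\Sc^{-1}$, the defect is the sum of
\[
\Sc^{-1}a^h(t_n+h)-\Cc(a^h(t_n))\qquad\text{and}\qquad\Sc^{-1}b^h(n+1)-\bigl(\Cc(\tilde f^n)-\Cc(a^h(t_n))\bigr).
\]
We make both expressions vanish through order $h^4$.

(a) We expand the first one at fixed $t_n$. Let $D=\partial_t+\sum_jV_j\partial_j$ and $a_0=E(m)$. The order $h^k$, $k\ge1$, vanishes if
\begin{equation}\label{outer}
\sum_{l=1}^k\frac{D^l}{l!}a_{k-l}=(J-I)a_k+\mathcal N_k .
\end{equation}
Here $\mathcal N_k$ depends only on $a_0,\dots,a_{k-1}$, with $\mathcal N_1=0$ and $M\mathcal N_k=0$. Write $a_k=E'm_k+a_k^\perp$ with $Ma_k^\perp=0$. Equation \eqref{outer} is solvable if and only if $M$ annihilates its left-hand side. It then determines $a_k^\perp$ and leaves $m_k$ free. For $k=1$ the solvability condition is \eqref{euler}. For $k+1$ it reads
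\begin{equation}\label{mk}
\partial_tm_k+\sum_j\partial_j\bigl(F_j'(m)m_k\bigr)=-MDa_k^\perp-\sum_{l=2}^{k+1}M\frac{D^l}{l!}a_{k+1-l}.
\end{equation}
By \eqref{Atilde}, this linear system is symmetrizable hyperbolic. It has a smooth solution on $[0,T]$ for every smooth $m_k(0)$.

(b) We expand the second expression in $h$ at fixed $n$, with $t_n=nh$. With $J_0$ and $\Pi_0$ evaluated at $m(0,x)$, the order $h^k$ vanishes if
\[
b_k(n+1)=J_0b_k(n)+s_k(n).
\]
Here $s_1=0$. In general, $s_k$ depends only on $a_0,\dots,a_{k-1}$ and $b_1,\dots,b_{k-1}$. It is a finite sum of products of a smooth function of $x$, a power of $n$, and at least one factor $\partial_x^\alpha b_l$ with $l<k$. So $s_k$ decays. By Cauchy's integral formula, $J_0^n(I-\Pi_0)$ decays as well. We therefore get a decaying solution from
\[
\Pi_0b_k(n)=-\sum_{l\ge n}\Pi_0s_k(l),\qquad(I-\Pi_0)b_k(0)=-a_k^\perp(0).
\]

(c) For $k=1,\dots,4$ in turn, we determine $a_k^\perp$, then $b_k$, and then $m_k$ from \eqref{mk} with $m_k(0)=-Mb_k(0)$. This gives $a_k(0)+b_k(0)=0$. The Taylor remainders are $O(h^5)$ uniformly in $n$, since the decay absorbs all powers of $n$.

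For $k=1$, we have $Mb_1=0$ and $m_1(0)=0$. By \eqref{euler}, $Da_0=(I-\Pi)\sum_lV_l\partial_lE(m)$, and $a_1^\perp=-NDa_0$. The right-hand side of \eqref{mk} is $-\sum_j\partial_jMV_j(a_1^\perp+\frac12Da_0)$, which is that of \eqref{m1}.
\end{proof}

\subsection{Error accumulation and proof of Theorem \ref{thm-main}}

Let $g^n=f^n-\tilde f^n$, and assume that $\|g^l\|_\infty\le h$ for $l\le n$. This holds for $n=0$. Then $f^l$ and $\tilde f^l$ are within $Ch$ of $E(m(t_l))$. Hence $f^{l+1}$ is defined, and Lemma \ref{lem-approx} gives
\[
\|g^{l+1}-\Sc J_{t_l}g^l\|\le Ch\|g^l\|+Ch^5 .
\]
By Proposition \ref{prop-stab}, $\Ec_t^{1/2}$ is a norm equivalent to $\|\cdot\|$, and
\[
\Ec_{t_{l+1}}(g^{l+1})^{1/2}\le(1+Ch)\,\Ec_{t_l}(g^l)^{1/2}+Ch^5 .
\]
As $\|g^0\|\le h^4$, we get $\|g^{n+1}\|\le Ch^4$, with $C$ independent of $n$ for $t_{n+1}\le T$. Since $d\le3$, this implies $\|g^{n+1}\|_\infty\le Ch^{5/2}\le h$ for small $h$, which closes the induction. We have shown that $f^n=a_0(t_n)+ha_1(t_n)+hb_1(n)+O(h^2)$ in the maximum norm. The three bounds now follow from the formulas in Lemma \ref{lem-approx}.\qed

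\section{Proof of the bounds on the Mach number}\label{sec-mach}

In this section $\rho=1$. We decompose an eigenvector $g$ of $G$ with eigenvalue $\lambda$ as $g=p+r$, where $p=\Pi g$ and $Mr=0$. Affine functions $\varphi(c)=\psi_0+\psi\cdot c$ may have complex coefficients.

\subsection{The state of rest}

\begin{lemma}\label{lem-lattice}
Let $\max(|\psi_0|,\dots,|\psi_d|)=1$ and $|(\e^{-\iu\theta\cdot c}-\lambda)\varphi(c)|\le\varepsilon$ for all $c\in\Vc$. Then $\dist(\theta,Z)\le C\varepsilon$. If $\varepsilon=0$, then either $(\theta,\lambda)=(0,1)$, or $(\theta,\lambda)=(\pi e_k,-1)$ and $\varphi$ is a multiple of $c_k$.
\end{lemma}

\begin{proof}
If $|\psi_0|\ge\frac12$, then $|\varphi|\ge\frac12$ at $0$ and, for each $k$, at one of the points $\pm e_k$. Hence $|\e^{\iu\theta_k}-1|\le4\varepsilon$ for all $k$. Otherwise $|\psi_k|=1$ for some $k$. Then $|\varphi|\ge\frac12$ at both points $\pm e_k$ and, for each $l\ne k$, at one of the points $e_k\pm e_l$. Hence $|\e^{2\iu\theta_k}-1|\le4\varepsilon$ and $|\e^{\iu\theta_l}-1|\le4\varepsilon$.

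If $\varepsilon=0$ and $\theta=\pi e_k$, then $\varphi$ vanishes on $\{c_k=0\}$ or on $\{c_k\ne0\}$. The second case would force $\varphi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mach}\,(a)]
By openness, it suffices to treat $u=0$. There $E'(\dot\rho,\dot\jmath)=w_c(\dot\rho+3c\cdot\dot\jmath)$. So $\Pi$ is orthogonal for $|\cdot|_w$, and $E'Y^{-1}$ is an isometry. As in \cite{BYK,JYong}, $S$ is unitary and $|Jg|_w^2\le|g|_w^2-\kappa|(I-\Pi)g|_w^2$.

For an eigenvector with $|g|_w=1$, this gives $1-|\lambda|^2\ge\kappa|r|_w^2$. Also $|(S-\lambda)g|_w=|g-Jg|_w\le2|r|_w$, and hence $|(S-\lambda)p|_w\le4|r|_w$. If $|r|_w\le\frac12$, Lemma \ref{lem-lattice} applied to $p=w\varphi$ gives $\dist(\theta,Z)\le C|r|_w$. This bound is trivial otherwise, and (S1) follows. Eigenvalues of modulus one of the contraction $G$ are semisimple and have $r=0$. So the second part of the lemma gives (S2).

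For (S3), let $E'Y^{-1}v=w\varphi$ and $z=(I-\Pi)V(\theta)w\varphi$. Then
\[
v\cdot\tilde B(\theta)v=\bigl\langle z,(N-\tfrac12)z\bigr\rangle_w=\tfrac12\bigl(|Nz|_w^2-|JNz|_w^2\bigr),
\]
which is positive unless $z=0$. If $z=0$, then $(\theta\cdot c)\varphi(c)$ is affine. Thus $\varphi$ is constant, and $v$ is not an eigenvector of $\tilde A(\theta)$.
\end{proof}

\subsection{Stability below the threshold}

We turn to the D2Q9 BGK method with $\omega\ge1$, and we put $\delta=1-\omega/2$. From here to the end of the section, constants are independent of $\omega$ and $u$.

We parametrize the range of $E'$ by affine functions. Let $p[\varphi]=E'\dot m$ correspond to the variations $\dot\rho=\psi_0+u\cdot\psi$ and $\dot u=\psi/3$. Differentiating \eqref{standard} gives
\begin{equation}\label{eps}
p[\varphi]=E\varphi+\epsilon[\varphi],\qquad
\epsilon[\varphi]_c=w_c\Bigl(3(c\cdot u)(u\cdot\psi)-\bigl(\tfrac92(c\cdot u)^2-\tfrac32|u|^2\bigr)(c-u)\cdot\psi\Bigr),
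\end{equation}
so that $\epsilon=O(|u|^2)$. We have $\sum_c\bar\varphi\,p[\varphi]=|Y\dot m|^2$ and $\sum_c(\theta\cdot c)\bar\varphi\,p[\varphi]=\overline{Y\dot m}\cdot\tilde A(\theta)Y\dot m$. Consequently,
\begin{equation}\label{real}
\sum_c\ell(c)\,\overline{\varphi(c)}\,\epsilon[\varphi]_c\in\R\qquad\text{for every real affine function }\ell .
\end{equation}
With $\zeta_c=\lambda\e^{\iu\theta\cdot c}$, the eigenvalue equation reads
\begin{equation}\label{eig}
\omega r_c=(1-\zeta_c)g_c .
\end{equation}
Taking moduli in $\zeta_cg_c=g_c-\omega r_c$, we obtain for each $c$
\begin{equation}\label{star}
\frac{1-|\lambda|^2}{2\omega}|g_c|^2=\delta|r_c|^2+\re(\bar p_cr_c).
\end{equation}

\begin{proof}[Proof of the first claim of Theorem \ref{thm-mach}\,(b)]
Let $0<|u|^2\le\kappa_0\delta$ with a small $\kappa_0$. By Remark \ref{rem-S3}, only (S1) and (S2) have to be shown, and (S2) is obvious at $\theta=0$. Write $p=p[\varphi]$ and normalize $\sum|g_c|^2/E_c=1$. Summing \eqref{star} with weights $1/E_c$ and using $\sum\bar\varphi r=0$ gives
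\begin{equation}\label{sum}
\frac{1-|\lambda|^2}{2\omega}=\delta\sum_c\frac{|r_c|^2}{E_c}+\re\sum_c\frac{\bar\epsilon_cr_c}{E_c}.
\end{equation}
Fix a small $\varepsilon_1>0$. If $|r|\ge\varepsilon_1$ and $\kappa_0$ is small enough, then $1-|\lambda|\ge\kappa\delta$. So let $|r|<\varepsilon_1$. By \eqref{eig}, Lemma \ref{lem-lattice} and compactness, one of the following two cases occurs, with any prescribed closeness if $\varepsilon_1$ and $\kappa_0$ are small.

(i) \emph{$(\theta,\lambda)$ is close to $(0,1)$.} Write $\zeta_c=\e^{s(c)}$ with $s(c)=s_0+\iu\theta\cdot c$, and let $\varrho=|s_0|+|\theta|$. By \eqref{eig}, $\omega r=-sp+O(\varrho^2)$. A product of two nonzero affine functions does not vanish identically on $\Vc$, and so $|r|\ge\kappa\varrho$. Now $s=\log|\lambda|+\iu\ell$ with a real affine $\ell$. By \eqref{eps} and \eqref{real}, the last term in \eqref{sum} is therefore $O(|u|^2(\varrho^2+|\log|\lambda||))$. Hence $1-|\lambda|\ge\kappa\delta\varrho^2$.

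(ii) \emph{$(\theta,\lambda)$ is close to $(\pi e_k,-1)$ and $\varphi$ is close to a multiple of $c_k$.} We may take $k=1$, and we renormalize so that $\psi_1=1$. Write $\lambda=-\e^{s_0}$, $\theta=\pi e_1+\eta$, $s(c)=s_0+\iu\eta\cdot c$ and $\varrho=|s_0|+|\eta|$. On the sets $\Pc=\{c_1=0\}$ and $\Qc=\{c_1\ne0\}$, equation \eqref{eig} becomes
\begin{equation}\label{PQ}
\omega r=(1-\e^s)g\quad\text{on }\Qc,\qquad p=-(\delta+z)r\quad\text{on }\Pc,\qquad z=\tfrac\omega2\tanh\tfrac s2 .
\end{equation}
On $\Qc$ we have $|g_c|\ge\kappa$. As $\Qc$ does not lie on a line, it follows that $\varrho\le C|r|_\Qc$, the norm of the restriction of $r$ to $\Qc$.

Let $e_*$ equal $(1,-2,1)$ on $\Pc$ and zero on $\Qc$, so that $Me_*=0$. On $\Pc$ we can write $p$ uniquely as $E\chi$ plus a multiple of $e_*$, with $\chi=\chi_0+\chi_2c_2$. By \eqref{eps}, the map $(\psi_0,\psi_2)\mapsto(\chi_0,\chi_2)$ is affine with real coefficients and differs from the identity by $O(|u|^2)$. We may thus use $\chi$ as parameter.

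Let $p^0$ be the real vector that belongs to $\chi=0$. The part of $\epsilon$ that is quadratic in $u$ is odd in $c$, and so it is a multiple of $wc_2$ on $\Pc$. Therefore $p^0=\epsilon_0e_*$ on $\Pc$ with $\epsilon_0=O(|u|^3)$. Put $W=E$ on $\Pc$ and $W=c_1p^0=E+O(|u|^2)$ on $\Qc$. Then
\begin{equation}\label{pW}
p=W(c_1+\chi)+\epsilon_0e_*+O(|u|^2|\chi|)\quad\text{on }\Vc,\qquad|\chi|\le C|r|,
\end{equation}
where the last bound comes from \eqref{PQ}.

If $|r|\ge|u|$, we sum \eqref{star} with weights $1/W_c$. By \eqref{pW}, the sum of the last terms is $O(|u|^3|r|+|u|^2|r|^2)=O(|u|^2|r|^2)$. This gives $1-|\lambda|\ge\kappa\delta|r|^2\ge\kappa\delta\varrho^2$, and in particular $|\lambda|<1$.

It remains to consider $|r|<|u|$. We split $r=r^0+r'$ with $r^0=-\epsilon_0e_*/\delta=O(|u|)$. Then $Mr'=0$, $r'=r$ on $\Qc$, and $\varrho\le C|r'|\le C|u|$. By \eqref{PQ} and \eqref{pW},
\begin{equation}\label{Wchi}
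W\chi=-(\delta+z)r'-zr^0+O(|u|^2|\chi|)\quad\text{on }\Pc,
\end{equation}
whence $|\chi|\le C|r'|$. In the identity $\re\sum\overline{(c_1+\chi)}\,r'=0$, we insert \eqref{pW} and \eqref{star} on $\Qc$, and \eqref{Wchi} on $\Pc$. Since $\re z=O(|\log|\lambda||)$, we find
\begin{equation}\label{final}
\frac{1-|\lambda|^2}{2\omega}\sum_\Qc\frac{|g_c|^2}{W_c}=\delta\sum_\Vc\frac{|r_c'|^2}{W_c}+\re\sum_\Pc\frac{\bar z_cr^0_cr'_c}{W_c}+O\bigl(|u|^2(|r'|^2+|\log|\lambda||)\bigr).
\end{equation}
To bound the middle term, note that $g=wc_1+O(|u|)$ on $\Qc$, and hence $\omega r'=-swc_1+O(|u|\varrho)$ there. The two momentum components of $Mr'=0$ then give
\[
s_0=O(|u|\varrho),\qquad\sum_\Pc c_2r'_c=O(|u|\varrho).
\]
On $\Pc$ we have $z=\frac\omega4(s_0+\iu\eta_2c_2)+O(|u|\varrho)$, $W=w+O(|u|)$ and $c_2e_*/w=9c_2$. Thus $\sum_\Pc\bar ze_*r'/W=O(|u||r'|^2)$. As $\epsilon_0/\delta=O(|u|)$, the middle term in \eqref{final} is $O(|u|^2|r'|^2)$. We conclude that $1-|\lambda|\ge\kappa\delta|r'|^2\ge\kappa\delta\varrho^2$.

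This proves (S1) in all cases. At $\theta=\pi e_1$, an eigenvalue of modulus one can occur only in the last case, and only with $r'=0$. Then $\lambda=-1$ and $\chi=0$, so the eigenvector $g=p^0+r^0$ is unique up to a factor. The left eigenvector $(c_1)_c$ takes the value $\sum_\Qc W_c>0$ on it. The eigenvalue is therefore algebraically simple, which is (S2).
\end{proof}

\subsection{Instability above the threshold}

The instability comes from a collision of eigenvalues, a mechanism studied numerically in \cite{WSB}.

\begin{proof}[Proof of the second claim of Theorem \ref{thm-mach}\,(b)]
Let $y_c=(\zeta_c-1)/(\zeta_c-1+\omega)$. If $M(y\,p[\varphi])=0$ for some $\varphi\ne0$, then $g=(1-y)p[\varphi]$ satisfies \eqref{eig}, and $\lambda$ is an eigenvalue. We use the basis $\xi_0=1$, $\xi_1=c_1+c_2$, $\xi_2=c_1-c_2$ of the affine functions, and we look for a zero of the determinant of
\[
\mathcal A_{jl}=-\iu\sum_cy_c\,\xi_j(c)\,p[\xi_l]_c,\qquad j,l=0,1,2.
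\]
Let $\tau=\sqrt{3/2}=\tan(\theta_*/2)$, so that $\tan\theta_*=-4\tau$. For small $a>0$ and bounded $\beta$, $\eta$ we choose
\[
u=(a,a),\qquad\lambda=\e^{\iu a\beta},\qquad\theta\cdot c=\theta_*\xi_1+a(\eta_1\xi_1+\eta_2\xi_2).
\]
Then $-\iu y_c=t_c+O(\delta)$ with $t_c=\tan\frac12(a\beta+\theta\cdot c)$. The value $t^0$ of $t$ at $a=0$ is odd in $\xi_1$ and independent of $\xi_2$. Summation over the nine velocities gives
\[
\sum wt^0\xi_1=0,\qquad\sum wt^0\xi_1^3=-\tfrac43\tau,\qquad\sum wt^0\xi_1\xi_2^2=\tfrac49\tau .
\]
Using $E=w(1+3a\xi_1)+O(a^2)$ and parity in $\xi_1$ and $\xi_2$, we get $(\sum tE\xi_j\xi_l)_{j,l}=a\mathcal A^1(\beta,\eta,a)$. Here $\mathcal A^1$ is analytic, it is real symmetric for real arguments, and
\[
\mathcal A^1(\beta,\eta,0)=\begin{pmatrix}\sigma_0\beta&\sigma_1\eta_1&\sigma_2\eta_2\\ \sigma_1\eta_1&\sigma_1\beta-4\tau&0\\ \sigma_2\eta_2&0&\sigma_2\beta+\frac43\tau\end{pmatrix},\qquad\sigma_j=\tfrac12\sum w\bigl(1+(t^0)^2\bigr)\xi_j^2>0 .
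\]
By \eqref{eps}, we have $\epsilon[\xi_0]=0$, $\epsilon[\xi_1]=a^2w(9\xi_1-\frac92\xi_1^3)+O(a^3)$ and $\epsilon[\xi_2]=a^2w(3-\frac92\xi_1^2)\xi_2$. With the matrix units $e_{jl}$, it follows that
\[
a^{-1}\mathcal A=\mathcal A^1+6\tau a\,e_{01}+O(a^2+\delta/a).
\]

Let $\mathcal B(\beta,\eta,a)$ be the Schur complement of the last diagonal entry of $\mathcal A^1$. At $a=0$, this symmetric $2\times2$ matrix vanishes for $\beta=4\tau/\sigma_1$, $\eta_1=0$ and a suitable $\eta_2>0$. At this point, its three entries have an invertible derivative with respect to $(\beta,\eta_1,\eta_2)$, and $\partial_\beta\mathcal B=\diag(\sigma',\sigma_1)$ with $\sigma'>0$. The implicit function theorem provides real $\beta(a)$ and $\eta(a)$ with $\mathcal B=-3\tau a(e_{01}+e_{10})$.

Now take $\eta=\eta(a)$ and $\beta=\beta(a)+az$ with bounded $z\in\mathbb C$. The corresponding Schur complement of $a^{-2}\mathcal A$ is
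\[
\begin{pmatrix}\sigma'z&3\tau\\-3\tau&\sigma_1z\end{pmatrix}+O(a+\delta/a^2).
\]
By Rouch\'e's theorem, its determinant has a zero near $-3\iu\tau/\sqrt{\sigma'\sigma_1}$ if $a$ and $\delta/a^2$ are small. This zero gives $|\lambda|>1$. Choosing $a=C\sqrt\delta$ with $C$ large and $\delta$ small completes the proof.
\end{proof}

\section{Proof of divergence}\label{sec-div}

We prove Theorem \ref{thm-div} in two steps.

(a) \emph{Periodic perturbations.} By continuity, $G(m_*,\theta)$ has an eigenvalue $|\lambda|>1$ for some $\theta\in2\pi\Z^d/P$ with $P\in\mathbb N$. Let $\ell$ be a left eigenvector. We have $\ell E'\ne0$. Otherwise $\ell SE'=\ell GE'=0$, and hence $\lambda\ell=(1-\omega)\ell S$, which is impossible.

Consider the method on $P$-periodic functions on $\Z^d$. In the variable $z=f-E(m_*)$ it is a smooth map $z\mapsto\mathcal Dz+O(|z|^2)$ of a finite-dimensional space, independent of $h$. Split $z=z_u+z_s$ according to the eigenvalues of $\mathcal D$ of modulus greater than one and at most one. In suitable norms, $|\mathcal Dz_u|\ge a|z_u|$ and $|\mathcal Dz_s|\le b|z_s|$ with $a>b>1$.

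Choose $v_0$ with $\ell E'v_0\ne0$. Then the real or the imaginary part $v$ of $y\mapsto v_0\e^{\iu\theta\cdot y}$ satisfies $(E'v)_u\ne0$. So $E'v$ lies inside a cone $|z_s|\le C|z_u|$. Within a small fixed ball, this cone is invariant, and $|z_u|$ grows in it by at least the factor $b$ per step. The orbit starting from $f^0=E(m_*+\varepsilon v)$ therefore leaves the ball within $C\log(1/\varepsilon)$ steps. On the other hand,
\[
\|z^{n+1}\|_\infty\le|1-\omega|\,\|z^n\|_\infty+C\|Mz^n\|_\infty
\]
as long as $Mz^n$ is small. Hence there is $\delta_1>0$ such that, for all small $\varepsilon$, we have $\|Mz^n\|_\infty\ge2\delta_1$ for some $n\le C\log(1/\varepsilon)$.

(b) \emph{Localization.} Let $h_l=4^{-l}$, $x_l=2^{-l}e_1$ and $\varepsilon_l=\e^{-l^2}$. Let $\chi$ be smooth, supported in $|x|<\frac14$ and equal to one for $|x|\le\frac18$. We set
\[
m(0,x)=m_*+\sum_{l\ge l_0}\varepsilon_l\,\chi\bigl(2^l(x-x_l)\bigr)\,v\bigl((x-x_l)/h_l\bigr).
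\]
The terms have disjoint supports, and the sum tends to zero in every $C^k$-norm as $l_0\to\infty$. For large $l_0$, the solution of \eqref{euler} thus exists on $[0,T]$, is as close to $m_*$ as we wish, and in particular stays within $\delta_1$ of it.

On the grid with $h=h_l$, the initial values coincide with those of (a), for $\varepsilon=\varepsilon_l$, within $2^{l-3}$ mesh widths of $x_l$. Information travels one cell per step, and the deviation in (a) appears within $Cl^2$ steps. For large $l$, it therefore appears on a period cell at $x_l$, unless the numerical solution has ceased to exist earlier. The error at that step is at least $\delta_1$.\qed

\appendix
\section{Semiclassical calculus on a grid}\label{appendix}

We adapt the calculus of \cite[Appendix A]{GLMRS} to matrix symbols on a grid. If $b(\theta)$ is $2\pi$-periodic, let $b(hD)$ multiply the grid function $\e^{\iu l\cdot x}$, $l\in2\pi\Z^d$, by $b(hl)$. By periodicity, this does not depend on the alias chosen for $l$. For $p(x,\theta)=\sum_{k\in2\pi\Z^d}\e^{\iu k\cdot x}p_k(\theta)$ we define
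\begin{equation}\label{symnorm}
\Op(p)=\sum_k\e^{\iu k\cdot x}p_k(hD),\qquad|p|_*=\sum_k(1+|k|)\bigl(\sup|p_k|+\Lip p_k\bigr).
\end{equation}
This norm is submultiplicative. It is finite if all $x$-derivatives of $p$ are bounded and uniformly Lipschitz continuous in $\theta$.

\begin{proposition}\label{prop-calc}
In the operator norm belonging to $\|\cdot\|$, we have $\|\Op(p)\|\le|p|_*$ and
\[
\|\Op(p)\Op(q)-\Op(pq)\|\le h|p|_*|q|_*,\qquad\|\Op(p)^*-\Op(p^*)\|\le h|p|_* .
\]
In particular, the following G\aa rding inequality holds:
\begin{equation}\label{garding}
\re\langle\Op(q^*q)g,g\rangle\ge\|\Op(q)g\|^2-2h|q|_*^2\|g\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Multiplication by $\e^{\iu k\cdot x}$ is unitary, and $\|b(hD)\|\le\sup|b|$. This gives the first bound. From $b(hD)\e^{\iu l\cdot x}=\e^{\iu l\cdot x}b(hD+hl)$ we obtain
\begin{align*}
\Op(p)\Op(q)-\Op(pq)&=\sum_{k,l}\e^{\iu(k+l)\cdot x}\bigl(p_k(hD+hl)-p_k(hD)\bigr)q_l(hD),\\
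\Op(p)^*-\Op(p^*)&=\sum_k\e^{-\iu k\cdot x}\bigl(p_k^*(hD-hk)-p_k^*(hD)\bigr).
\end{align*}
The Lipschitz bounds give the next two estimates. Together they imply $\|\Op(q^*q)-\Op(q)^*\Op(q)\|\le2h|q|_*^2$, which yields \eqref{garding}.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{Aregba} D. Aregba-Driollet, Convergence of lattice Boltzmann methods with overrelaxation for a nonlinear conservation law, ESAIM Math. Model. Numer. Anal. 58 (2024).
\bibitem{BYK} M. K. Banda, W.-A. Yong, A. Klar, A stability notion for lattice Boltzmann equations, SIAM J. Sci. Comput. 27 (2006).
\bibitem{BGM} T. Bellotti, B. Graille, M. Massot, Finite difference formulation of any lattice Boltzmann scheme, Numer. Math. 152 (2022).
\bibitem{CDG} F. Caetano, F. Dubois, B. Graille, A result of convergence for a mono-dimensional two-velocities lattice Boltzmann scheme, Discrete Contin. Dyn. Syst. Ser. S 17 (2024).
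\bibitem{CD} S. Chen, G. D. Doolen, Lattice Boltzmann method for fluid flows, Annu. Rev. Fluid Mech. 30 (1998).
\bibitem{Dellar} P. J. Dellar, An interpretation and derivation of the lattice Boltzmann method using Strang splitting, Comput. Math. Appl. 65 (2013).
\bibitem{Dubois} F. Dubois, Equivalent partial differential equations of a lattice Boltzmann scheme, Comput. Math. Appl. 55 (2008).
\bibitem{GLMRS} L. Gauckler, J. Lu, J. L. Marzuola, F. Rousset, K. Schratz, Trigonometric integrators for quasilinear wave equations, Math. Comp. 88 (2019); arXiv:1702.02981.
\bibitem{JKL} M. Junk, A. Klar, L.-S. Luo, Asymptotic analysis of the lattice Boltzmann equation, J. Comput. Phys. 210 (2005).
\bibitem{JYang} M. Junk, Z. Yang, Convergence of lattice Boltzmann methods for Navier--Stokes flows in periodic and bounded domains, Numer. Math. 112 (2009).
\bibitem{JYong} M. Junk, W.-A. Yong, Weighted $L^2$-stability of the lattice Boltzmann method, SIAM J. Numer. Anal. 47 (2009).
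\bibitem{Kreiss} H.-O. Kreiss, On difference approximations of the dissipative type for hyperbolic differential equations, Comm. Pure Appl. Math. 17 (1964).
\bibitem{Krueger} T. Kr\"uger, H. Kusumaatmaja, A. Kuzmin, O. Shardt, G. Silva, E. M. Viggen, The Lattice Boltzmann Method: Principles and Practice, Springer, 2017.
\bibitem{LL} P. Lallemand, L.-S. Luo, Theory of the lattice Boltzmann method: dispersion, dissipation, isotropy, Galilean invariance, and stability, Phys. Rev. E 61 (2000).
\bibitem{LN} P. D. Lax, L. Nirenberg, On stability for difference schemes: a sharp form of G\aa rding's inequality, Comm. Pure Appl. Math. 19 (1966).
\bibitem{MP} A. Majda, R. L. Pego, Stable viscosity matrices for systems of conservation laws, J. Differential Equations 56 (1985).
\bibitem{QHL} Y. H. Qian, D. d'Humi\`eres, P. Lallemand, Lattice BGK models for Navier--Stokes equation, Europhys. Lett. 17 (1992).
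\bibitem{SK} Y. Shizuta, S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, Hokkaido Math. J. 14 (1985).
\bibitem{SC} J. D. Sterling, S. Chen, Stability analysis of lattice Boltzmann methods, J. Comput. Phys. 123 (1996).
\bibitem{Strang} G. Strang, Accurate partial difference methods II. Non-linear problems, Numer. Math. 6 (1964).
\bibitem{WSB} G. Wissocq, P. Sagaut, J.-F. Boussuge, An extended spectral analysis of the lattice Boltzmann method: modal interactions and stability issues, J. Comput. Phys. 380 (2019).
\bibitem{YL} W.-A. Yong, L.-S. Luo, Nonexistence of $H$ theorems for the athermal lattice Boltzmann models with polynomial equilibria, Phys. Rev. E 67 (2003).
\bibitem{Zanetti} G. Zanetti, Hydrodynamics of lattice-gas automata, Phys. Rev. A 40 (1989).
\end{thebibliography}
}

\end{document}
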